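# Shear-bend coordinates for all reductive groups, and two conjectures on $d$-pleated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni, Martone, Mazzoli and Zhang parametrized the surface group representations into $\mathrm{PGL}_d(\mathbb C)$ that are Borel Anosov and hyperconvex along a maximal geodesic lamination $\lambda$. We parametrize all representations that are $P$-Anosov along $\lambda$, for any real or complex reductive group and any self-opposite parabolic $P$, with no hyperconvexity assumption. This gives polyhedral shear-bend coordinates for every complex adjoint group and for the Hitchin component of every split adjoint group. We also disprove their density conjecture and prove their conjecture on non-Hausdorff points.

## 1. Introduction

Let $S=\mathbb H^2/\Gamma$ be a closed oriented hyperbolic surface of genus $g$. Let $\lambda$ be a maximal geodesic lamination on $S$, with lift $\tilde\lambda\subset\mathbb H^2$. Its complement consists of $m=4g-4$ ideal triangles, the *plaques*.

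### Previous results

Following Thurston, Bonahon [Bo] parametrized the representations into $\mathrm{PGL}_2(\mathbb C)$ that are pleated along $\lambda$. Bonahon and Dreyer [BD] parametrized the $\mathrm{PGL}_d(\mathbb R)$-Hitchin component by a polyhedral cone $\mathcal C_d(\lambda)$.

The strongest results I know are those of Maloni, Martone, Mazzoli and Zhang. They study the space $\mathcal R_d(\lambda)$ of *$d$-pleated surfaces*. These are the $\lambda$-Borel Anosov representations into $\mathrm{PGL}_d(\mathbb C)$ for which the three flags of each plaque are in general position. In [M1] they prove
$$\mathcal R_d(\lambda)\cong\big(\mathcal C_d(\lambda)+i\,\mathcal Y_d(\lambda;\mathbb R/2\pi\mathbb Z)\big)\times \mathrm{PGL}_d(\mathbb C),$$
and in [M2] they determine the topology and the components of this space. They conjecture that for every $\lambda$:

1. $\mathcal R_d(\lambda)$ is dense in $\mathrm{Hom}(\Gamma,\mathrm{PGL}_d(\mathbb C))$ [M1, M2];
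2. if $d\ge3$, it contains a representation whose conjugacy class is a non-Hausdorff point of $\mathrm{Hom}(\Gamma,\mathrm{PGL}_d(\mathbb C))/\mathrm{PGL}_d(\mathbb C)$ [M1].

For other groups there are cataclysm deformations of a given Anosov representation [Pf, Ju], and constructions based on ideal triangulations or spectral networks [FG, IM, KR]. I know of no global parametrization along an arbitrary $\lambda$ for general groups.

### Definitions

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $G\subset \mathrm{SL}_n(\mathbb K)$ be the group of $\mathbb K$-points of a connected reductive algebraic group. Let $P=P^+$ and $P^-$ be proper parabolic subgroups that are opposite and conjugate. Write $U^\pm$ for their unipotent radicals and put $L=P^+\cap P^-$.

The groups $P^\pm$ are the stabilizers of two flags $o^\pm\in\mathcal F=G/P$. The *transverse* pairs of flags form the orbit $G(o^+,o^-)=G/L$. Let $H$ be the stabilizer of the set $\{o^+,o^-\}$, so that $[H:L]=2$. The unipotent radical $U_f$ of the stabilizer of a flag $f$ acts simply transitively on the flags transverse to $f$.

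Suppose a group acts properly and cocompactly on a space, and $\theta$ is a homomorphism from that group to $G$. A continuous family of norms on $\mathfrak g$ is *$\theta$-invariant* if $\|\mathrm{Ad}\,\theta(\gamma)X\|_{\gamma p}=\|X\|_p$. Any two such families are uniformly comparable. We write $v\mapsto v_t$ for the geodesic flow and $v^\pm$ for the endpoints of $v$. The letters $C,c$ denote positive constants.

**Definition.** Let $\mathcal A(\lambda,P)$ be the set of $\rho:\Gamma\to G$ that have an equivariant *limit map* $\xi:\partial\tilde\lambda\to\mathcal F$ such that:

- $v\mapsto(\xi(v^+),\xi(v^-))$ is a continuous map from $T^1\tilde\lambda$ to the transverse pairs;
- for $\rho$-invariant norms, $\|X\|_{v_t}\le Ce^{-ct}\|X\|_v$ for all $v\in T^1\tilde\lambda$, $X\in\mathfrak u_{\xi(v^+)}$ and $t\geq 0$.

For a Borel subgroup of $\mathrm{PGL}_d$ this is the $\lambda$-Borel Anosov condition of [M1], since contraction of the simple root spaces implies contraction of all positive root spaces. Every $P$-Anosov representation lies in $\mathcal A(\lambda,P)$.

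**The parameter space.** Put
$$\mathcal T=\{\tau=(x,y,z)\in U^+\times U^-\times U^+ : n(\tau):=xyz\in H\setminus L\},$$
$$\mathcal Z=\Big\{(A_i,B_i,\tau_j)\in L^{2g}\times\mathcal T^m:\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^m n(\tau_j)=1\Big\}.$$
This affine variety does not depend on $\lambda$, and $L$ acts on it by conjugation.

For $\tau\in\mathcal T$ let $f=xo^-$. The elements $x$, $xy$, $xyz$ send $(o^+,o^-)$ to
$$(o^+,f),\qquad(o^-,f),\qquad(o^-,o^+).\tag{1}$$
By simple transitivity, $\tau\mapsto f$ identifies $\mathcal T$ with the variety of flags transverse to both $o^+$ and $o^-$.

Let $S^*$ be $S$ minus the centres of the plaques. Let $\hat S$ be its universal cover, $\Pi$ the deck group, and $\hat\lambda\subset\hat S$ the lift of $\lambda$. The tangent lines of $\lambda$ extend to a line field on $S^*$ (see §2), which we orient on $\hat S$. This gives a unit speed flow $p\mapsto p_t$ on $\hat\lambda$, and a character $\epsilon:\Pi\to\{\pm1\}$ recording whether the orientation is preserved. With $\Pi_0=\ker\epsilon$ we have $\hat\lambda/\Pi_0=T^1\lambda$.

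Fix a presentation
$$\Pi=\Big\langle a_i,b_i,c_j\ \Big|\ \prod_i[a_i,b_i]=c_m\cdots c_1\Big\rangle,$$
where $c_j$ goes counterclockwise around the $j$-th puncture. Then $\epsilon(c_j)=-1$. Sliding $a_i$ or $b_i$ across a puncture changes its sign, so we may assume $\epsilon(a_i)=\epsilon(b_i)=1$.

Each $\zeta\in\mathcal Z$ defines a homomorphism $h_\zeta:\Pi\to H$ by $a_i\mapsto A_i$, $b_i\mapsto B_i$, $c_j\mapsto n(\tau_j)^{-1}$. Let $\mathcal Z^+_\lambda$ be the set of $\zeta$ such that, for $h_\zeta$-invariant norms,
$$\|X\|_{p_t}\le Ce^{-ct}\|X\|_p\qquad(p\in\hat\lambda,\ X\in\mathfrak u^+,\ t\ge0).\tag{2}$$
One may equally test (2) with norms on $\mathfrak u^+$ that are invariant only under $\Pi_0$.

### New results

All analytic spaces carry their reduced structure.

**Theorem A.** The sets $\mathcal Z^+_\lambda\subset\mathcal Z$ and $\mathcal A(\lambda,P)\subset\mathrm{Hom}(\Gamma,G)$ are open. There is a $G$-equivariant $\mathbb K$-analytic isomorphism
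$$G\times_L\mathcal Z^+_\lambda\ \cong\ \mathcal A(\lambda,P).$$
Under it, the flags of the $j$-th plaque form a $G$-translate of $(o^+,o^-,x_jo^-)$. If $P$ is a minimal parabolic, then $\mathcal Z_\lambda^+$ is defined by finitely many strict linear inequalities in $\log|h_\zeta|$, given in (5).

Now let $G$ be complex, semisimple and adjoint. Let $P=B$ be a Borel subgroup, so that $L=T$ is a maximal torus, and put $N=\dim U^+$. A *toric chart* is a $T$-invariant Zariski open subset $\Omega\subset\mathcal T$ isomorphic to $(\mathbb C^*)^N$. There are two basic examples.

- **Lusztig charts.** For a reduced word $(i_1,\dots,i_N)$ of the longest Weyl group element, require $y=y_{i_1}(t_1)\cdots y_{i_N}(t_N)$ with $t_k\in\mathbb C^*$. Here the $y_i$ are the negative simple root subgroups. This is a toric chart by [FZ, Theorem 1.2].
- **General position in $\mathrm{PGL}_d$.** The line of $f$ and the triple ratios of $(o^+,o^-,f)$ identify this locus with $T\times(\mathbb C^*)^{\binom{d-1}2}$ [FG, §9].

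Choose a toric chart $\Omega_j$ for each plaque. Let $\mathcal R_\Omega(\lambda)\subset\mathcal A(\lambda,B)$ be the open subset where $\tau_j\in\Omega_j$ for all $j$.

**Theorem B.** Let $D=(2g-2)\dim G$. There are a nonempty open convex polyhedral cone $\mathcal C\subset\mathbb R^D$ and a $G$-equivariant biholomorphism
$$\mathcal R_\Omega(\lambda)\cong\big(\mathcal C+i(\mathbb R/2\pi\mathbb Z)^D\big)\times\pi_1(G)\times G.$$
Each component of $\mathrm{Hom}(\Gamma,G)$ contains exactly one component of $\mathcal R_\Omega(\lambda)$. For Lusztig charts, the real part of these coordinates is a real-analytic diffeomorphism from the Hitchin component of the split real form of $G$ onto $\mathcal C$.

For the general position chart, $\mathcal R_\Omega(\lambda)=\mathcal R_d(\lambda)$. That is the case treated in [M1, M2], and I claim no novelty for it or for the $\mathrm{PGL}_d(\mathbb R)$-Hitchin component.

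**Theorem C.** For all $G$ and $P$, the space $\mathcal A(\lambda,P)$ is homeomorphic to $G\times_L\mathcal Z$, so its topology does not depend on $\lambda$. Every pairwise transverse triple of flags occurs on a plaque of some $\rho\in\mathcal A(\lambda,P)$. In particular, $\mathcal R_d(\lambda)\subsetneq\mathcal A(\lambda,B)$ for $d\ge3$.

**Theorem D.** Let $g\geq 2$ be arbitrary.

(a) There is a minimal, uniquely ergodic, maximal lamination $\lambda$ such that, for all $G$ and $P$, some neighbourhood of the trivial representation is disjoint from $\mathcal A(\lambda,P)$. So conjecture 1 is false for every $d\ge2$.

(b) For every maximal $\lambda$ and every $d\ge3$, some $\rho\in\mathcal R_d(\lambda)$ has a non-closed conjugacy class. So conjecture 2 is true.

**Sources of the ideas.** The infinite products below are a form of the slithering maps of [BD, M1]. Trading a $G$-local system for a local system with smaller structure group, together with unipotent jumps across walls, is the abelianization of Gaiotto–Moore–Neitzke [GMN]. Fenyes [Fe] carried it out for $\mathrm{SL}_2\mathbb C$ on closed surfaces. The main point here is that (2) alone makes the inverse construction converge, so no Hitchin representation is needed as a starting point. Theorem D(a) uses the commutator argument of Zassenhaus and Ghys [Gh], which Rebelo and Roeder [RR] applied to Markoff-type cubic surfaces.

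## 2. Walls and infinite products

A *wall* is an open geodesic ray from the centre of a plaque to one of its vertices. The walls cut a plaque into three sectors. Foliate each sector by curves joining its two ideal vertices, using the same symmetric model in every plaque. Arrange that in the triangle $(0,1,\infty)$ the curves are vertical on $\{\mathrm{Im}>2\}$.

This defines a line field on $S^*$ tangent to the leaves and the walls. It is continuous along $\lambda$, because deep in a spike its direction is close to that of the adjacent sides.

From now on, walls are lifted to the plane $\hat S$. They are disjoint properly embedded lines, so each one separates $\hat S$ into two parts. The group $\Pi$ permutes them freely, with $3m$ orbits.

A component of $\hat S\setminus\hat\lambda$ is called a *region*. It is the universal cover of a punctured triangle. Its walls $(w_k)_{k\in\mathbb Z}$ are ordered counterclockwise, and its stabilizer has a generator $c$ with $cw_k=w_{k+3}$. Each wall $w$ runs into the spike between two consecutive sides of its region. We call these sides $e_w$ and $e'_w$, in counterclockwise order.

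Give $w$ the sign $+$ if its ideal vertex is the forward endpoint of $e_w$ and $e_w'$, and the sign $-$ if it is their backward endpoint. Signs alternate around a region, which shows that $\epsilon(c)=-1$.

The *depth* of a point of $e_w$ is its signed distance, towards the vertex of $w$, from the foot of the perpendicular dropped from the centre. If the plaque is $(0,1,\infty)$ and the vertex is $\infty$, then depth $r$ means height $e^r$. Put $\delta=1/10$.

**Lemma 1.** (a) Let $p,q\in\hat\lambda$ with $d(p,q)<\delta$. Each component of $[p,q]\setminus\hat\lambda$, called a *gap*, joins $e_w$ to $e'_w$ for some wall $w$. These are exactly the walls separating $p$ from $q$.

(b) Let $r_w$ be the depth at which this gap meets $e_w$. Then $e^{-r_w}\le 2d(p,q)$. The number of gaps with $r_w$ in a given unit interval is bounded by a constant depending only on $S$.

(c) Any two points of $\hat\lambda$ are joined by a finite chain of points of $\hat\lambda$ with steps shorter than $\delta$.

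*Proof.* The centre of an ideal triangle is at distance $\frac12\log3>\delta$ from its sides, so $[p,q]$ is a geodesic segment in $\hat S$. Normalize a gap so that it joins the two vertical sides of $(0,1,\infty)$. A point of height $e^r$ on one of these sides is at distance $\operatorname{arcsinh}(e^{-r})$ from the other. This gives the inequality in (b). It also shows that the gap lies above height $2$, so it crosses exactly one wall, once. Distinct gaps project to distinct plaques of $\tilde\lambda$, by convexity. This proves (a).

Suppose that $w$ and $\gamma w$ both occur, with depths differing by at most $1$. Then the image of $\gamma$ in $\Gamma$ moves the projection of $p$ by at most $1+2\delta$. The number of such elements of $\Gamma$ is uniformly bounded, and each accounts for at most one gap. Since there are $3m$ orbits of walls, (b) follows.

For (c), leaves are connected and consecutive sides of a region are asymptotic. So a chain class that meets one side of a region contains all its sides. The unions of the chain classes with their adjacent regions are open and partition the connected space $\hat S$. Hence there is only one class. ∎

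Call a map from $\hat\lambda$ to a manifold *regular* if it is locally Hölder and constant on leaves. Say that it has *no jumps* if it takes the same value on $e_w$ and $e'_w$ for every $w$.

**Lemma 2.** A regular map $f$ with no jumps is constant.

*Proof.* Let $p,q$ lie on different leaves with $d(p,q)<\delta$. Extend $f$ continuously to $[p,q]$ by making it constant on each gap. By the theorem of Birman and Series [BS], $[p,q]\cap\hat\lambda$ has Hausdorff dimension $0$. So does its Hölder image, which is the connected set $f([p,q])$. Hence $f(p)=f(q)$. Now apply Lemma 1(c). ∎

Call a family $(u_w)$ in $G$ *small* if for each compact $K\subset\hat\lambda$ there are $C,c$ such that $\|u_w^{\pm1}-1\|\le Ce^{-cr}$ whenever $K$ contains the point of depth $r\ge0$ on $e_w$. Fix a base point $p_*\in\hat\lambda$.

**Lemma 3.** For a small family $(u_w)$ there is a unique regular map $\phi:\hat\lambda\to G$ with
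$$\phi(p_*)=1,\qquad \phi(e'_w)=\phi(e_w)u_w\quad\text{for all }w.$$
Moreover, $\phi(p)^{-1}\phi(q)$ lies in the closed subgroup generated by the $u_w$ with $w$ separating $p$ from $q$. If the $u_w$ depend holomorphically on a parameter, with locally uniform smallness constants, then so does each $\phi(p)$.

*Proof.* If $\phi$ and $\phi'$ are solutions, then $\phi'\phi^{-1}$ has no jumps. This gives uniqueness.

Let $W(p,q)$ be the set of walls separating $p$ from $q$, ordered from $p$ to $q$. Put $u_w^*=u_w$ if $e_w$ is on the same side of $w$ as $p$, and $u_w^*=u_w^{-1}$ otherwise. For $p,q$ in a compact set with $d(p,q)<\delta$, Lemma 1(b) gives
$$\Sigma:=\sum_{w\in W(p,q)}\|u^*_w-1\|\le C\,d(p,q)^c.\tag{3}$$
By Lemma 1(c), $\Sigma$ is finite for all $p,q$.

Inserting one factor $u_w^*$ into a finite ordered subproduct changes it by at most $e^\Sigma\|u_w^*-1\|$. So the finite ordered subproducts converge to an element $M(p,q)\in G$, and $\|M(p,q)-1\|\le\Sigma e^\Sigma$.

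Given three points $p,q,q'$, let $W_p$ be the set of walls separating $p$ from both other points, and define $W_q,W_{q'}$ likewise. Let $M_p$ be the product over $W_p$, read starting from $p$, and define $M_q,M_{q'}$ likewise. Because walls are disjoint, $W(p,q)$ consists of $W_p$ followed by $W_q$ in reverse. Thus $M(p,q)=M_pM_q^{-1}$, and similarly for the other pairs. Hence $M(p,q)M(q,q')=M(p,q')$.

Set $\phi(p)=M(p_*,p)$. This map is constant on leaves, and it is locally Hölder by (3). It has the required jumps, because $W(e_w,e_w')=\{w\}$.

With parameters, the convergence is locally uniform. Locally uniform limits of holomorphic functions on a reduced complex space are holomorphic. ∎

We will use two simple observations.

**(O1)** Invariant norms can be chosen to depend continuously on $\theta$. Take $\|X\|_p=\sum_\gamma\chi(\gamma^{-1}p)\|\mathrm{Ad}\,\theta(\gamma)^{-1}X\|$ for a suitable compactly supported function $\chi\geq0$. Exponential contraction is equivalent to contraction by a factor less than $1/2$ at a single time. So, for a continuously varying invariant subbundle, it is an open condition with locally uniform constants. In particular $\mathcal Z_\lambda^+$ is open.

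**(O2)** Let $X_w\in\mathfrak g$ satisfy $X_{\gamma w}=\mathrm{Ad}\,\theta(\gamma)X_w$. Suppose the $\theta$-invariant norm of each $X_w$ decays exponentially with depth along $e_w$. Then $(\exp X_w)$ is small. Indeed, there are finitely many orbits of walls, and over a compact set the invariant norms are comparable to a fixed norm.

## 3. Stability

The next lemma is of a standard type; compare [Wa]. We include a proof because we need it for all $G$, and at singular points of $\mathrm{Hom}(\Gamma,G)$.

**Lemma 4.** The set $\mathcal A(\lambda,P)$ is open, and the limit map $\xi_\rho$ is unique. The flag $\xi_\rho(v^+)$ is continuous in $(\rho,v)$ and locally Hölder in $v$. If $\mathbb K=\mathbb C$, it is holomorphic in $\rho$.

*Proof.* Let $\rho_0$ have limit map $\xi_0$. Choose a relatively compact set $K\subset T^1\tilde\lambda$ meeting each $\Gamma$-orbit exactly once. For $v\in K$ choose $a(v)$, in a fixed compact subset of $G$, with $a(v)o^\pm=\xi_0(v^\pm)$. For any $\rho$ put $a_\rho(\gamma v)=\rho(\gamma)a(v)$.

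Identify $\mathfrak u^-$ with an open dense subset of $\mathcal F$ by $Y\mapsto\exp(Y)o^+$, and let $\mathbb B$ be its closed unit ball. Fix a large time $t$ and set
$$k_\rho(v)=a_\rho(v)^{-1}a_\rho(v_t).$$
Then $k_{\rho_0}(v)\in L$ acts linearly on $\mathfrak u^-$. By the contraction hypothesis for the reversed vector, its norm is at most $1/4$ if $t$ is large.

The elements $k_{\rho_0}(v)$ lie in a compact set, and $k_\rho\to k_{\rho_0}$ uniformly as $\rho\to\rho_0$. So for $\rho$ near $\rho_0$, every $k_\rho(v)$ is a $\frac12$-Lipschitz map of $\mathbb B$ into itself. The sets $a_\rho(v_{jt})\mathbb B$, $j\geq 0$, are therefore nested. Their diameters are at most $C2^{-j}$, locally uniformly in $v$. They shrink to the point
$$\eta_\rho(v)=\lim_j a_\rho(v_{jt})o^+.$$
This point is equivariant and is unchanged by $v\mapsto v_t$. It is continuous in $\rho$, and holomorphic if $\mathbb K=\mathbb C$. As $\rho\to\rho_0$ it tends to $\xi_0(v^+)$, uniformly on compact sets.

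Hence, after shrinking the neighbourhood of $\rho_0$, there is $\delta'>0$ such that $d(v,v')<\delta'$ implies $\eta_\rho(v')\in a_\rho(v)\mathbb B$. (By equivariance it suffices to check this for $v\in K$.) Consequently
$$d(v_{jt},v'_{jt})<\delta'\ \Longrightarrow\ d(\eta_\rho(v),\eta_\rho(v'))\le C2^{-j}.$$
It follows that $\eta_\rho$ is constant on flow lines and agrees on forward asymptotic ones. So $\eta_\rho(v)=\xi_\rho(v^+)$ for a map $\xi_\rho$. Geodesics diverge at most exponentially, so $\eta_\rho$ is locally Hölder, uniformly in $\rho$. Transversality persists by compactness, and contraction persists by (O1).

For uniqueness, write $v_{jt}\in\gamma_jK$. Pass to a subsequence along which $a(\gamma_j^{-1}v_{jt})$ converges, say to $a_\infty$. Then $\rho_0(\gamma_j)f\to\xi_0(v^+)$ for every $f$ in the open dense set $a_\infty U^-o^+$. A second limit map has the same property along a further subsequence. Two open dense sets intersect, so the two limit maps agree. ∎

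## 4. Proof of Theorem A

The projection $\hat S\to\mathbb H^2$ and the orientation of $\hat\lambda$ define a covering $\hat\lambda\to T^1\tilde\lambda$, $p\mapsto v(p)$. Its deck group is $\Pi_0\cap\ker(\Pi\to\Gamma)$. It is locally Lipschitz, since the tangent line field of a geodesic lamination is Lipschitz.

For $\rho\in\mathcal A(\lambda,P)$, Lemma 4 therefore gives a regular map
$$F_\rho(p)=\big(\xi_\rho(v(p)^+),\xi_\rho(v(p)^-)\big).$$
Write $o=(o^+,o^-)$ and $\mathcal A_*=\{\rho:F_\rho(p_*)=o\}$. We construct an $L$-equivariant isomorphism $\mathcal Z_\lambda^+\cong\mathcal A_*$.

In the region stabilized by $c_j$, fix three consecutive walls with signs $+,-,+$. Assign to them the entries $x_j,y_j,z_j$ of $\tau_j$, and extend equivariantly. This identifies $\mathcal Z$ with the set of pairs $(h,u)$ such that:

- **(i)** $h:\Pi\to H$ is a homomorphism with $h^{-1}(L)=\Pi_0$;
- **(ii)** $u_w\in U^{\operatorname{sign}w}$ and $u_{\gamma w}=h(\gamma)u_wh(\gamma)^{-1}$;
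- **(iii)** $u_{w_1}u_{w_2}u_{w_3}h(c_j)=1$ for the three chosen walls of the $j$-th region.

**Step 1: from parameters to representations.** Let $\zeta=(h,u)\in\mathcal Z^+_\lambda$. Applying an element of $\Pi\setminus\Pi_0$ to (2) shows that the backward flow contracts $\mathfrak u^-$. So for either sign, the norm of $\log u_w$ decays exponentially with depth. By (O2), the family $(u_w)$ is small. Let $\phi$ be given by Lemma 3.

By (ii), the regular map $p\mapsto\phi(\gamma p)h(\gamma)\phi(p)^{-1}$ has no jumps. It is therefore a constant $\rho(\gamma)$:
$$\phi(\gamma p)\,h(\gamma)=\rho(\gamma)\,\phi(p).\tag{4}$$
This identity shows that $\rho$ is a homomorphism on $\Pi$. Taking $p\in e_{w_1}$ gives
$$\rho(c_j)=\phi(p)\,u_{w_1}u_{w_2}u_{w_3}h(c_j)\,\phi(p)^{-1}=1.$$
So $\rho=\rho_\zeta$ is a representation of $\Gamma$.

By (4) and (i), the map $p\mapsto\phi(p)o$ descends to a continuous, $\rho$-equivariant, flow-invariant map $(F^+,F^-)$ from $T^1\tilde\lambda$ to the transverse pairs. It satisfies $F^-(v)=F^+(-v)$.

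We claim that $F^+(v)$ depends only on $v^+$. Take two leaves ending at $\infty$ in the upper half-plane, and join them by a very high geodesic segment of length less than $\delta$. Every leaf meeting the segment is vertical, and so is the line field along the segment. Lift the segment to $[p,q]\subset\hat S$ so that the line field points upwards. All walls separating $p$ from $q$ then have sign $+$. By Lemma 3, $\phi(p)^{-1}\phi(q)\in U^+$, so $\phi(p)o^+=\phi(q)o^+$. This proves the claim, and we write $F^+(v)=\xi(v^+)$.

Given $\rho$-invariant norms on $\mathbb H^2$, the norms $X\mapsto\|\mathrm{Ad}\,\phi(p)X\|_{v(p)}$ are $h$-invariant by (4). Also $\phi$ is constant on leaves, and $\mathrm{Ad}\,\phi(p)\,\mathfrak u^+=\mathfrak u_{\xi(v(p)^+)}$. So (2) is equivalent to the contraction condition for $(\rho,\xi)$. Hence $\rho_\zeta\in\mathcal A_*$ and $F_{\rho_\zeta}=\phi\, o$. The statement about plaques follows from (1).

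**Step 2: from representations to parameters.** Let $\rho\in\mathcal A_*$. For a wall $w$, let $f_w$ be the flag assigned to its ideal vertex. Let $\nu_w\in U_{f_w}$ be the unique element with $\nu_wF_\rho(e_w)=F_\rho(e_w')$.

The family $(\nu_w)$ is $\rho$-equivariant. It is small by the contraction hypothesis and (O2). Apply Lemma 3 to $(\nu_w^{-1})$ and invert the resulting map pointwise. This gives a unique regular $\phi$ with
$$\phi(p_*)=1,\qquad\phi(e_w')=\nu_w\phi(e_w).$$

The map $\phi^{-1}F_\rho$ has no jumps, so $F_\rho=\phi\,o$. The map $p\mapsto\phi(\gamma p)^{-1}\rho(\gamma)\phi(p)$ also has no jumps, so it is a constant $h(\gamma)$. Then (4) holds and $h$ is a homomorphism. Since $F_\rho=\phi\,o$, the element $h(\gamma)$ fixes or exchanges $o^\pm$ according to $\epsilon(\gamma)$. This is (i).

Put
$$u_w=\phi(e_w)^{-1}\phi(e_w')=\phi(e_w)^{-1}\nu_w\phi(e_w).$$
This element lies in $U^{\operatorname{sign}w}$. Equation (4) gives (ii), and together with $\rho(c_j)=1$ it gives (iii). The comparison of norms in Step 1 gives (2).

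**Step 3: the constructions are mutually inverse.** The map $\phi$ of Step 2 is the solution in Lemma 3 for the family $(u_w)$. So Step 1 recovers $\rho$, by (4).

Conversely, let $\phi$ come from Step 1. The element $\phi(e'_w)\phi(e_w)^{-1}$ lies in $U_{f_w}$ and carries $F_\rho(e_w)$ to $F_\rho(e_w')$, so it equals $\nu_w$. Hence Step 2 recovers $\phi$, and then $(h,u)$. Both constructions commute with conjugation by $L$.

**Step 4: analyticity.** Let $\mathbb K=\mathbb C$. Each $u_w$ is algebraic in $\zeta$, and each $\nu_w$ is holomorphic in $\rho$ by Lemma 4. The smallness constants are locally uniform by (O1). So both constructions are holomorphic, by Lemma 3 and (4).

Thus $[a,\zeta]\mapsto a\rho_\zeta a^{-1}$ is a holomorphic bijection $G\times_L\mathcal Z^+_\lambda\to\mathcal A(\lambda,P)$. Its inverse is holomorphic too: apply a local section of $G\to G/L$ to $F_\rho(p_*)$, and use it to conjugate $\rho$ into $\mathcal A_*$. For $\mathbb K=\mathbb R$, all these maps are restrictions of the maps for the complexified group, so they are real-analytic.

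**Step 5: the inequalities.** Let $P$ be minimal. Then $L=M\times\exp\mathfrak a$ with $M$ compact. Let $\log|\cdot|:L\to\mathfrak a$ be the projection. Choose a continuous $b:\hat\lambda\to\mathfrak a$ with $b(\gamma p)=b(p)+\log|h_\zeta(\gamma)|$ for $\gamma\in\Pi_0$. For a flow-invariant probability measure $\mu$ on $T^1\lambda$, put
$$\ell_\mu(\zeta)=\int\big(b(p_1)-b(p)\big)\,d\mu\in\mathfrak a.$$
This does not depend on $b$, and it is linear in $\log|h_\zeta|\in\mathrm{Hom}(\Pi_0,\mathfrak a)$. We claim that $\zeta\in\mathcal Z_\lambda^+$ if and only if
$$\alpha(\ell_\mu(\zeta))>0\quad\text{for all simple restricted roots }\alpha\text{ and all ergodic }\mu.\tag{5}$$
There are finitely many ergodic measures, by Katok [Ka].

On a positive root space $\mathfrak g_\alpha$, use the $\Pi_0$-invariant norms $e^{-\alpha(b(p))}|X|$, where $|\cdot|$ is $M$-invariant. Condition (2) becomes $\alpha(b(p_t)-b(p))\ge ct-C$. Integrating gives (5).

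Conversely, suppose that contraction fails on some $\mathfrak g_\alpha$. Then for every $t$ there is a point $p$ with $\alpha(b(p_t)-b(p))\le1$. As $t\to\infty$, a weak limit of the uniform measures on these orbit segments is an invariant $\mu$ with $\alpha(\ell_\mu(\zeta))\le0$. By ergodic decomposition, (5) fails. ∎

## 5. A stretching flow and the proof of Theorem C

Apply §4 to the inclusion $\Gamma\subset\mathrm{PGL}_2(\mathbb R)$. For $p\in\hat\lambda$, the isometry $\phi(p)^{-1}$ moves the projection of $p$ to a point on the geodesic from $o^-$ to $o^+$. Let $b(p)\in\mathbb R$ be the arclength coordinate of that point. Then $b$ is continuous, and by (4),
$$b(p_t)=b(p)+t,\qquad b(\gamma p)=\epsilon(\gamma)b(p)+\beta(\gamma),$$
where $\beta:\Pi\to\mathbb R$ satisfies $\beta(\gamma\gamma')=\beta(\gamma)+\epsilon(\gamma)\beta(\gamma')$.

Return to general $G$. Let $E\in\mathfrak l\cap[\mathfrak g,\mathfrak g]$ be the grading element of $P$. It is fixed by $L$ and negated by $H\setminus L$, and $\operatorname{ad}E$ is diagonalizable with positive eigenvalues on $\mathfrak u^+$.

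Define a flow $\zeta\mapsto\zeta^s$ by
$$A_i\mapsto e^{s\beta(a_i)E}A_i,\qquad B_i\mapsto e^{s\beta(b_i)E}B_i,\qquad\tau_j\mapsto e^{s\beta(c_j)E/2}\,\tau_j\,e^{-s\beta(c_j)E/2}.$$
On generators this replaces $h_\zeta$ by the homomorphism $\gamma\mapsto e^{s\beta(\gamma)E}h_\zeta(\gamma)$. So the flow preserves $\mathcal Z$. It commutes with the action of $L$.

**Lemma 5.** For every $\zeta\in\mathcal Z$, the set $\{s:\zeta^s\in\mathcal Z^+_\lambda\}$ is a nonempty open interval that is unbounded above.

*Proof.* Let $\|\cdot\|_p$ be $h_\zeta$-invariant. On the eigenspace of $\operatorname{ad}E$ with eigenvalue $k>0$, the norms $e^{-skb(p)}\|X\|_p$ are invariant for $h_{\zeta^s}|_{\Pi_0}$. So passing from $\zeta$ to $\zeta^s$ multiplies the growth over time $t$ by $e^{-skt}$. By compactness, the growth for $\zeta$ is at most $Ce^{Ct}$. Thus (2) holds for large $s$, and it persists when $s$ increases. ∎

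*Proof of Theorem C.* Put $X=G\times_L\mathcal Z$ and $X^+=G\times_L\mathcal Z^+_\lambda$. Since $b$ is unbounded, some $\gamma\in\Pi_0$ has $\beta(\gamma)\ne0$. The continuous function $\log|\det(\mathrm{Ad}\,h_\zeta(\gamma)|_{\mathfrak u^+})|$ on $X$ changes at a constant nonzero rate along the flow. So $X\cong X_0\times\mathbb R$, where $X_0$ is its zero set.

By Lemma 5 and a partition of unity, there is a continuous $s_1:X_0\to\mathbb R$ whose graph lies in $X^+$. Using a product metric, define
$$X^+\to X_0\times\mathbb R,\qquad(x,s)\mapsto\Big(x,\ \int_{s_1(x)}^s\frac{dt}{\min\{1,\operatorname{dist}((x,t),X\setminus X^+)\}}\Big).$$
This map is continuous. On each fibre it is an increasing bijection onto $\mathbb R$, since the integral diverges at both ends of the interval. It is therefore a homeomorphism.

Next, let $\tau=(x,y,z)\in\mathcal T$ represent a given pairwise transverse triple, and put $\bar\tau=(z^{-1},y^{-1},x^{-1})$. Then $n(\bar\tau)=n(\tau)^{-1}$. By (1), $n(\tau)$ carries the triple of $\bar\tau$ to a permutation of the triple of $\tau$. Since $m$ is even,
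$$\zeta_\tau=(1,\dots,1;\ \tau,\bar\tau,\dots,\tau,\bar\tau)\in\mathcal Z.\tag{6}$$
For large $s$ we have $\zeta_\tau^s\in\mathcal Z_\lambda^+$. The corresponding representation has the given triple on every plaque, up to $G$ and up to order. ∎

## 6. Proof of Theorem B

The units of a Laurent polynomial ring are monomials. Hence every morphism of varieties between complex tori is a translate of a homomorphism. We use this repeatedly.

**The map $n$ on a chart.** In $\mathrm{SL}_2$,
$$\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&1/t\\0&1\end{pmatrix}\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}\begin{pmatrix}1&1/t\\0&1\end{pmatrix}.$$
So $y_i(t)\in U^+\dot s_i\alpha_i^\vee(t)U^+$, where $\dot s_i$ is the standard lift of the simple reflection. These double cosets multiply along reduced words, and $y\in U^+n(\tau)U^+$. By uniqueness in the Bruhat decomposition, on a Lusztig chart we get
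$$n(\tau)=\prod_{k=1}^N\dot s_{i_k}\alpha_{i_k}^\vee(t_k)=\dot w_0\prod_{k=1}^N\beta_k^\vee(t_k).$$
Here $\beta_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$ runs through the positive roots. Also $\dot w_0^4=1$, because the $\dot s_i$ generate an extension of the Weyl group by an elementary abelian $2$-group.

Identify $\dot w_0T$ with $T$. On a Lusztig chart, the image of $n$ on fundamental groups is the coroot lattice $Q^\vee\subset\pi_1(T)$. The same then holds on every toric chart $\Omega$. Indeed, $\pi_1(\Omega)\to\pi_1(\mathcal T)$ is onto for every nonempty Zariski open subset of the smooth irreducible variety $\mathcal T$.

Since $Q^\vee$ has finite index, $n:\Omega_j\to\dot w_0T$ is onto. Choose the identity element of the torus $\Omega_j$ in $n^{-1}(\dot w_0)$. For a Lusztig chart, take the point with all $t_k=1$.

**The group of parameters.** Since $4$ divides $m$, the map
$$\kappa:\prod_j\Omega_j\to T,\qquad\kappa=\prod_jn(\tau_j),$$
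preserves the identity, so it is a homomorphism. Its image on fundamental groups is $Q^\vee$. Hence it is onto, and $\pi_0(\ker\kappa)=\pi_1(T)/Q^\vee=\pi_1(G)$. The part of $\mathcal Z$ where all $\tau_j\in\Omega_j$ is the diagonalizable group
$$\mathcal Z_\Omega=T^{2g}\times\ker\kappa.$$

The action map $T\times\Omega_j\to\Omega_j$ is a homomorphism, so $T$ acts by translations. It acts faithfully, because the adjoint group $G$ acts faithfully on $\mathcal F$. Thus $T$ acts on $\mathcal Z_\Omega$ as a subtorus.

A subtorus of a diagonalizable group is a direct factor, so $\mathcal Z_\Omega=T\times Y$. With $r=\dim T$,
$$\dim Y=2gr+mN-2r=(2g-2)(r+2N)=D.$$
Therefore $Y\cong(\mathbb C^*)^D\times\pi_1(G)$, and $G\times_T\mathcal Z_\Omega=G\times Y$.

For $\gamma\in\Pi_0$, the map $\zeta\mapsto h_\zeta(\gamma)\in T$ is $T$-invariant and is a translate of a homomorphism. Its value at the identity is a power of $\dot w_0$, which has finite order. So $\log|h_\zeta|$ is a linear function of the logarithms of the moduli of the $D$ coordinates on $Y$.

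The inequalities (5) therefore define an open convex polyhedral cone $\mathcal C\subset\mathbb R^D$. It is nonempty by Lemma 5, because the flow preserves $\mathcal Z_\Omega$. Theorem A now gives the biholomorphism.

**Components.** Let $\tilde G$ be the simply connected cover of $G$, with maximal torus $\tilde T$, so that $\pi_1(\tilde T)=Q^\vee$. Unipotent elements lift canonically, which gives lifts $\tilde n$ of $n$ and $\tilde\kappa$ of $\kappa$. The map $\tilde\kappa$ is onto on fundamental groups, so its fibres are connected. The components of $\ker\kappa$ are thus the fibres $\tilde\kappa^{-1}(\eta)$ over the central elements $\eta\in\pi_1(G)\subset\tilde G$.

On such a fibre, lift $h_\zeta$ to $\tilde h:\Pi\to\tilde G$ with $\tilde h(c_j)=\tilde n(\tau_j)^{-1}$ for $j<m$. Then $\tilde h(c_m)=\eta\,\tilde n(\tau_m)^{-1}$. The derivation of (4) did not use (iii). Applied in $\tilde G$, it gives a lift $\tilde\rho:\Pi\to\tilde G$ of $\rho_\zeta$ with $\tilde\rho(c_j)=1$ for $j<m$ and $\tilde\rho(c_m)=\eta$. Hence
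$$\prod_i[\tilde\rho(a_i),\tilde\rho(b_i)]=\eta.$$
By Li's theorem [Li], this invariant gives a bijection from the components of $\mathrm{Hom}(\Gamma,G)$ to $\pi_1(G)$.

**The Hitchin component.** For Lusztig charts, all the groups and maps above are defined and split over $\mathbb R$. So $Y(\mathbb R)$ is the product of $\mathbb R_{>0}^D$ and a finite group. By Theorem A for $G(\mathbb R)$, the conjugacy classes of real representations in $\mathcal A(\lambda,B(\mathbb R))$ with all $\tau_j\in\Omega_j$ form an open set $\mathcal O\subset\mathrm{Hom}(\Gamma,G(\mathbb R))/G(\mathbb R)$. It is real-analytically a finite disjoint union of copies of $\mathcal C$.

Hitchin representations are Borel Anosov, and their limit maps send triples of distinct points to positive triples ([La], [FG, Theorem 1.15], [GW, §6]). Positivity of a triple does not depend on its order [FG, Theorem 1.2]. By (1), $x^{-1}$ sends $(o^+,o^-,xo^-)$ to $(o^+,yo^+,o^-)$. So positivity means that $y$ is $T(\mathbb R)$-conjugate to some $y_{i_1}(t_1)\cdots y_{i_N}(t_N)$ with all $t_k>0$.

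Hence the Hitchin component lies in $\mathcal O$. It is a connected component of the ambient space, so it is a component of $\mathcal O$, that is, one copy of $\mathcal C$. ∎

## 7. Proof of Theorem D

### Part (a)

We construct simple closed curves that converge to a maximal lamination while their holonomies stay bounded near the trivial representation. The following lemma shows that this is an obstruction.

**Lemma 6.** Let $\rho\in\mathcal A(\lambda,P)$. Suppose the closed geodesics of $\gamma_k\in\Gamma$ converge to $\lambda$ in the Hausdorff topology and are simple. Then $\rho(\gamma_k)$ leaves every compact subset of $G$.

*Proof.* Let $l$ be the line $\Lambda^{\dim\mathfrak u^-}\mathfrak u^-\subset\Lambda^{\dim\mathfrak u^-}\mathfrak g$, and let $V$ be the $G$-module it generates. Since $P^-$ preserves $l$, the Poincaré–Birkhoff–Witt theorem gives an $L$-invariant splitting
$$V=l\oplus V',\qquad V'=\sum_{j\ge1}(\mathfrak u^+)^j\,l\neq0.$$
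The sum is direct by the grading. So the flat bundle over $T^1S$ with fibre $V$ and holonomy $\rho$ has a continuous flow-invariant splitting over $T^1\lambda$.

The $L$-module $V'$ is a quotient of a finite sum of modules $(\mathfrak u^+)^{\otimes j}\otimes l$ with $j\geq1$. The contraction hypothesis therefore shows that this splitting is dominated.

A dominated splitting over a compact invariant set extends to the maximal invariant subset of a neighbourhood, by the cone field criterion [BDV, Appendix B.1]. Hausdorff convergence of geodesic laminations implies convergence of their tangent lines. So for large $k$, the closed orbit of $\gamma_k$ lies in this neighbourhood. Then $\rho(\gamma_k)$ has two eigenvalues on $V$ whose moduli have ratio at least $e^{c\,\mathrm{length}(\gamma_k)}$. These lengths tend to infinity. ∎

**Step 1: a flat surface.** Sending a quadratic differential to its horizontal and vertical foliations is a homeomorphism from the space of marked nonzero quadratic differentials onto an open subset of $\mathcal{MF}\times\mathcal{MF}$ [GM]. Differentials with simple zeros form a nonempty open set. Weighted separating curves are dense in $\mathcal{MF}$, because every mapping class group orbit in $\mathcal{PMF}$ is dense [FLP].

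So there is a differential $q$ with simple zeros whose horizontal and vertical foliations are single cylinders with separating core curves $\sigma$ and $\sigma'$.

The Dehn twists about $\sigma$ and $\sigma'$ are affine for $q$, and their derivatives are parabolic with distinct fixed directions [Th]. Choose words $f_0,f_0'$ in these twists whose derivatives freely generate a convex cocompact Schottky group $\Delta\subset\mathrm{PSL}_2(\mathbb R)$.

Let $\theta$ be a direction in the limit set of $\Delta$. The ray towards $\theta$ stays within bounded distance of a $\Delta$-orbit. So elements of $\Delta$ shrink vectors of direction $\theta$ by arbitrarily large factors. Affine maps permute the saddle connections, whose lengths are bounded below. Hence there is no saddle connection in direction $\theta$.

The foliation in direction $\theta$ is therefore minimal. All its singularities have three prongs, so its geodesic lamination $\lambda_\theta$ is minimal and maximal. The associated Teichmüller ray is bounded in moduli space, so $\lambda_\theta$ is uniquely ergodic by Masur's criterion [Ma].

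**Step 2: the lamination.** Define
$$f_{k+1}=[f_k,f_k'],\qquad f'_{k+1}=[f_k,(f_k')^{-1}].$$
If $f_k,f_k'$ freely generate a free group, then these two commutators do not commute, so they again freely generate a free group. Thus $f_k$ is a nontrivial element of the $k$-th derived subgroup of $\langle f_0,f_0'\rangle\cong\Delta$. The derived subgroups have trivial intersection, so the sequence $(f_k)$ takes infinitely many values.

The horizontal direction contains saddle connections, so it is not in the limit set. Along a subsequence, its images under the derivatives of $f_k$ therefore converge to a limit direction $\theta$. The curves $f_k(\sigma)$ then converge projectively to the measured foliation in direction $\theta$.

Any Hausdorff limit of the geodesics $f_k(\sigma)$ contains $\lambda_\theta$, and equals it by maximality. Put $\lambda=\lambda_\theta$. This choice does not depend on $G$ or $P$.

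**Step 3: bounded holonomy.** Remove from $S$ a disc disjoint from annular supports of the two twists. The twists, and hence the words $f_k,f_k'$, now act on the free fundamental group $F_{2g}$ of the remaining surface. They act trivially on its abelianization, because $\sigma$ and $\sigma'$ separate.

So they act holomorphically on $\mathrm{Hom}(F_{2g},\mathrm{GL}_n\mathbb C)=(\mathrm{GL}_n\mathbb C)^{2g}$, by $\rho\mapsto\rho\circ f^{-1}$. They fix the trivial representation, and their derivative there is the identity. Let $\mathbb B_R$ be the Euclidean ball of radius $R$ about that point. For small $r$, the maps $f_0^{\pm1}$ and $(f_0')^{\pm1}$ move points of $\mathbb B_r$ by at most $r/32$.

Suppose that holomorphic maps $f^{\pm1},(f')^{\pm1}$ move points of $\mathbb B_R$ by at most $\varepsilon$. We claim that $[f,f']$ moves points of $\mathbb B_{R-8\varepsilon}$ by at most $\varepsilon/2$.

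Write $f=\mathrm{id}+\psi$ and $f'=\mathrm{id}+\psi'$. For $Z\in\mathbb B_{R-8\varepsilon}$, put $W=f^{-1}(f')^{-1}Z$. Then
$$[f,f']Z-Z=ff'W-f'fW=\big(\psi(f'W)-\psi(W)\big)-\big(\psi'(fW)-\psi'(W)\big).$$
The points $W,fW,f'W$ lie in $\mathbb B_{R-4\varepsilon}$. There Cauchy's estimate bounds the derivatives of $\psi$ and $\psi'$ by $1/4$. So each of the two terms has norm at most $\varepsilon/4$, which proves the claim.

The inverse of a commutator is again a commutator, so we may iterate with $\varepsilon_k=2^{-k}r/32$. Since $\sum_k 8\varepsilon_k=r/2$, we find that $f_k^{\pm1}\to\mathrm{id}$ uniformly on $\mathbb B_{r/2}$.

Represent $\sigma$ by an element of $F_{2g}$. For every $\rho\in\mathrm{Hom}(\Gamma,G)\cap\mathbb B_{r/2}$ we get $\rho(f_k(\sigma))\to\rho(\sigma)$. By Lemma 6, $\rho\notin\mathcal A(\lambda,P)$. ∎

### Part (b)

Write $d=2e+k$ with $k\in\{1,2\}$ and $e\ge1$. Fix a $k$-dimensional subspace $W\subset\mathbb C^d$, with stabilizer $Q\subset\mathrm{PGL}_d(\mathbb C)$. Call a complete flag $F$ *adapted* if $F^{e+k}=F^e\oplus W$. Adapted flags form a single $Q$-orbit, so they form an irreducible variety.

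*There is an adapted triple in general position.* By irreducibility, it suffices to satisfy each open condition $F_1^a\oplus F_2^b\oplus F_3^c=\mathbb C^d$, with $a+b+c=d$, separately.

A subspace of dimension $a$ belongs to an adapted flag exactly when it meets $W$ in dimension $\min\{k,\max\{0,a-e\}\}$. So fix a splitting $\mathbb C^d=V_1\oplus V_2\oplus V_3$ with dimensions $a\ge b\ge c$. Since $\mathrm{GL}_d$ is transitive on $k$-planes, it is enough to find some $k$-plane $W$ with the required three intersection dimensions.

- If $a\le e$, take $W$ generic.
- If $a\ge e+k$, then $b,c\le e$. Take $W\subset V_1$.
- Otherwise $k=2$ and $a=e+1$. Choose nonzero $v_1\in V_1$ and $v_2\in V_2$. If $b=e+1$, take $W=\langle v_1,v_2\rangle$. If $b\le e$, then $c\ge1$; take $W=\langle v_1,v_2+v_3\rangle$ with $0\neq v_3\in V_3$.

Normalize an adapted triple in general position to be $(o^+,o^-,f)$, moving $W$ accordingly. Let $\tau=(x,y,z)\in\mathcal T$ correspond to it.

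Any transverse pair of adapted flags satisfies $F_1^{e+k}\cap F_2^{e+k}=W$. So any projective map carrying one such pair to another lies in $Q$. Hence $H\subset Q$, and $x,y,z\in Q$ by (1).

Take $\zeta=\zeta_\tau^s$ from (6), with $s$ large. All plaques are in general position, so $\rho_\zeta\in\mathcal R_d(\lambda)$. All the elements $h_\zeta(\gamma)$ and $u_w$ lie in $Q$. By Lemma 3 and (4), $\rho_\zeta$ preserves $W$.

Conjugate $\rho_\zeta$ by a one-parameter group that scales $W$ and fixes a complement. In the limit we obtain a block diagonal representation, whose centralizer contains $\mathbb C^*$. But $\rho_\zeta$ has trivial centralizer, since $G$ acts freely on $\mathcal R_d(\lambda)$ by Theorem B. So the limit is not conjugate to $\rho_\zeta$, and the conjugacy class of $\rho_\zeta$ is not closed. ∎
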